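\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=definition]{recollection}
\declaretheorem[sibling=theorem,style=definition]{notation}
\declaretheorem[sibling=theorem,style=definition]{example}
\declaretheorem[sibling=theorem,style=definition]{remark}

\newcommand{\FI}{\mathsf{FI}}
\newcommand{\V}{\mathcal V}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Tow}{\mathrm{Tow}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Supp}{\mathrm{Supp}}
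\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\cM}{\mathcal M}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\tofib}{tofib}
\DeclareMathOperator*{\tocofib}{tocofib}

\title{FI-Calculus without Tate Vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

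\begin{document}

\begin{abstract}
We classify the formal Taylor towers of Arro's $\FI$-calculus in an arbitrary stable presentable $\infty$-category: they are equivalent to $\FI$-objects with divided powers. This removes the Tate vanishing hypothesis from Arro's reconstruction theorem. We describe the space of towers having a given $\FI$-object of coefficients, and we lift Patzt and Wiltshire-Gordon's description of integral $\FI$-tails to the sphere spectrum.

We then turn to convergence. For every nonzero target we show that an analytic $\FI$-object need not be the limit of its Taylor tower, contrary to a statement of Arro, and we disprove Arro's conjecture relating analytic and torsion $\FI$-objects. We prove two reconstruction theorems for $\FI$-objects which do hold, neither of which requires Tate vanishing.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Outline}

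Let $\FI$ be the category of finite sets and injections and let $\V$ be a stable presentable $\infty$-category. In \cite{Arro}, Arro assigns a Taylor tower to each functor $\FI\to\V$, or \emph{$\FI$-object}, and assembles the coefficients of a tower into a second $\FI$-object. The result is a functor
\[
	\bC:\Tow\V\to\FI\V
\]
on the $\infty$-category of formal Taylor towers. The main theorem of \cite{Arro} is that $\bC$ is fully faithful on ``tame'' towers, those built from representations of symmetric groups whose Tate constructions vanish. It extends the description of rational $\FI$-modules modulo torsion due to Sam and Snowden \cite{SS}, which Gan, Li and Xi \cite{GLX} recast in terms of the Nakayama functor. Away from characteristic zero, tameness is a serious restriction: the $\FI$-module spanned over $\Z$ by the two-element subsets is already not tame. We remove the restriction.

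In Section~\ref{secdiv} we introduce the $\infty$-category $\Div\V$ of \emph{divided power $\FI$-objects}. An $\FI$-object $X$ has structure maps $X(n)\to X(n+k)^{h\Sy_k}$, and a divided power structure is a coherent system of lifts of these maps through the norm, to $X(n+k)_{h\Sy_k}$. This is precisely the information which $\bC$ forgets:

\begin{restatable*}{theorem}{thmmain}\label{main}
For every stable presentable $\infty$-category $\V$, the functor $\bC$ lifts along the forgetful functor $\Div\V\to\FI\V$ to an equivalence
\[
	\Tow\V\simeq\Div\V.
\]
\end{restatable*}

Arro's theorem follows at once (Corollary~\ref{tame}). The idea of classifying Taylor towers by coalgebras, and of reading the coalgebra structure as divided powers, is due to Arone and Ching \cite{AC} in Goodwillie calculus. Malin and Taggart \cite{MT} have carried it over to Weiss calculus. Our comonadicity argument follows this pattern. What we add is the identification of the comonad for $\FI$, with all of its coherences, in terms which do not mention functor calculus.

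In Section~\ref{secreal} we describe the fibers of $\bC$ with no tameness assumption, answering a question from \cite[\S5]{Arro}. Write $\cM(X)$ for the space of formal Taylor towers $E$ equipped with an isomorphism $\bC E\cong X$, and $\rho_k$ for the permutation representation of $\Sy_k$ on $\mathbb R^k$.

\begin{restatable*}{theorem}{thmfibers}\label{fibers}
For $X\in\FI\V$, the space $\cM(X)$ is the limit of a tower of spaces $\cM_n(X)$ with $\cM_0(X)$ contractible. Each $E\in\cM_{n-1}(X)$ determines a spectrum $O_n(E)$ and a class $o(E)\in\pi_{-1}O_n(E)$. The fiber of $\cM_n(X)\to\cM_{n-1}(X)$ over $E$ is empty if $o(E)\neq0$ and is equivalent to $\Omega^\infty O_n(E)$ otherwise. The spectrum $O_n(E)$ has a finite filtration with quotients
\[
	O_{m,n}(X)=\map_{\Sy_m}\Bigl(X(m),\bigl(\Sph^{-\rho_{n-m}}\otimes X(n)\bigr)^{t\Sy_{n-m}}\Bigr),\qquad 0\le m\le n-2.
\]
\end{restatable*}

Tate constructions enter here much as they do in the work of McCarthy \cite{McC} and Kuhn \cite{Kuhn}. We deduce a converse to Arro's theorem: $\bC$ is an equivalence only if all Tate constructions for symmetric groups vanish in $\V$ (Corollary~\ref{converse}).

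The strongest earlier result we know which needs no tameness is that of Patzt and Wiltshire-Gordon \cite{PW}. They identify the tails of $\FI$-modules of polynomial degree at most $d$ with the modules over an explicit ring, which we denote $J_d^{\Z}$. In Section~\ref{sectails} we lift their rings to the sphere spectrum. This gives a second classification of towers, and extends their description from modules to every $\V$:

\begin{restatable*}{theorem}{thmrings}\label{rings}
There is a tower of $E_1$-ring spectra $\cdots\to J_1\to J_0$, each a finite sum of copies of $\Sph$, with $\pi_0J_d\cong J_d^{\Z}$, such that for every $\V$
\[
	\Exc_d\V\simeq\LMod_{J_d}(\V)\qquad\text{and}\qquad\Tow\V\simeq\lim_d\LMod_{J_d}(\V).
\]
Here $\Exc_d\V$ consists of the $d$-polynomial $\FI$-objects, and the limit is formed along extension of scalars.
\end{restatable*}

In Section~\ref{secconv} we pass from towers to $\FI$-objects. It is asserted in \cite[\S2.2]{Arro} that the Taylor tower functor is fully faithful on analytic $\FI$-objects. It is conjectured in \cite[\S3.3]{Arro} that these are all of the $\FI$-objects right orthogonal to the torsion ones. Both statements fail, even rationally:

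\begin{restatable*}{theorem}{thmcounter}\label{counter}
Suppose that $\V\neq0$.
\begin{enumerate}
\item Some countable product of polynomial $\FI$-objects is not the limit of its Taylor tower. The Taylor tower functor is not fully faithful on analytic $\FI$-objects.
\item Some nonzero $\FI$-object is right orthogonal to all torsion $\FI$-objects and has trivial Taylor tower. It is not analytic.
\end{enumerate}
\end{restatable*}

Recovering an $\FI$-object from its coefficients therefore requires a convergence hypothesis. Let $\V$ be the $\infty$-category of modules over a connective ring spectrum. Call a sequence $(A_n)$ \emph{entire} if the connectivity of $\Sigma^{-n}A_n$ tends to infinity. Call an $\FI$-object $E$ entire if the sequence $\tocofib_{S\subseteq n}E(S)$ is so.

\begin{restatable*}{theorem}{thmentire}\label{entire}
Over a connective ring spectrum, every entire $\FI$-object is the limit of its Taylor tower. Taking Taylor coefficients is an equivalence from entire $\FI$-objects to divided power $\FI$-objects with entire underlying sequence.
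\end{restatable*}

The growth condition cannot be weakened to a uniform lower bound. Finally, we show that the mod $p$ cochains on the configuration spaces of a manifold have trivial Taylor tower. The invariants behind Theorem~\ref{rings} do detect this example, and they recover every analytic $\FI$-spectrum which is bounded above (Theorem~\ref{germs}).

\subsection{Review of FI-calculus}

An $\FI$-object is \emph{$n$-polynomial} if it takes the cube $\{T:S\subseteq T\subseteq S'\}$ to a Cartesian cube whenever $|S'\setminus S|=n+1$. Let $\Supp_n\V\simeq\Fun(\FI_{\le n},\V)$ consist of the $\FI$-objects which vanish on sets with more than $n$ elements, and let $\bU_n:\FI\V\to\Supp_n\V$ be truncation. For $E\in\FI\V$ and $A$ an $\Sy_n$-object of $\V$, put
\begin{gather*}
	F_n=\Sigma^\infty_+\FI(n,-),\qquad G_n=\tofib_{U\subseteq n}F_U,\qquad \bH_nE=\tocofib_{S\subseteq n}E(S),\\
	\bM_nA=(F_n\otimes A)_{h\Sy_n},\qquad \bG_nA=(G_n\otimes A)_{h\Sy_n}.
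\end{gather*}
The cube defining $G_n$ is contravariant in $U$. The functor $\bM_n$ is left Kan extension from $\Sy_n$ and is fully faithful, and $\bH_n$ preserves limits and colimits.

We use the following results of \cite[\S2.1 and \S\S3.1--3.3]{Arro}. None depends on the assertion contradicted by Theorem~\ref{counter}.
\begin{enumerate}
\item[(F1)] $\Exc_n\V$ is closed under limits and colimits and consists of the left Kan extensions from $\FI_{\le n}$. It has a reflection $\bP_n$, and a coreflection $\bQ_n$ given by restricting and then extending. We have $E\cong\colim_n\bQ_nE$ and $\cofib(\bQ_{n-1}E\to\bQ_nE)\cong\bM_n\bH_nE$.
\item[(F2)] $\bG_n$ is an equivalence, with inverse $\bH_n$, from $\Sy_n$-objects to the \emph{$n$-homogeneous} $\FI$-objects, meaning the objects of $\Exc_n\V$ killed by $\bP_{n-1}$. Thus the layer $\bD_nE=\fib(\bP_nE\to\bP_{n-1}E)$ is naturally $\bG_n\bC_nE$, where $\bC_nE=\bH_n\bP_nE$ is the $n$th \emph{Taylor coefficient}.
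\item[(F3)] There is a colimit-preserving $\bC:\FI\V\to\FI\V$ with $\bC E(n)\cong\bC_nE$ and $\bC\bP_n\cong\bU_n\bC$, and with $\bC(F_m\otimes Y)\cong\FI(-,m)\pitchfork Y$ naturally in $m$ and $Y\in\V$.
\item[(F4)] $\bC_nE\cong\colim_{T\in\FI}\tocofib_{S\subseteq n}E(S\sqcup T)$, and $\bC$ vanishes on every $\Supp_n\V$.
\end{enumerate}

The $\infty$-category of \emph{formal Taylor towers} is $\Tow\V=\lim_n\Exc_n\V$, formed along the $\bP_n$. On it, $\bC$ is the limit of the functors $\bC:\Exc_n\V\to\Supp_n\V$. The Taylor tower functor $\FI\V\to\Tow\V$ is left adjoint to $(E_n)\mapsto\lim_nE_n$. The \emph{analytic} $\FI$-objects are the closure of the polynomial ones under limits. The \emph{torsion} $\FI$-objects are the closure under colimits of the \emph{finitely supported} ones, those lying in some $\Supp_n\V$. They form a stable coreflective subcategory. By (F4) they have trivial Taylor towers, so analytic objects are right orthogonal to them.

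\subsection{Notation}

We write $n$ for $\{1,\dots,n\}$, $\map$ for mapping spectra, $\pitchfork$ for cotensors, $D$ for Spanier--Whitehead duality, and $\core$ for the maximal subgroupoid. An \emph{$\FI$-module} is a functor from $\FI$ to abelian groups, regarded as an $\FI$-spectrum in degree $0$. For a finite group $G$, the Tate construction $A^{tG}$ is the cofiber of the norm $A_{hG}\to A^{hG}$. It vanishes when $A\cong G_+\otimes Y$ is induced \cite[Example~6.1.6.26]{HA}.

We use the Barr--Beck--Lurie theorem \cite[Theorem~4.7.3.5]{HA} in the following form: a conservative left adjoint $c$ with complete domain is comonadic if it preserves the limits of $c$-split cosimplicial objects.

\section{Divided powers}\label{secdiv}

\subsection{Divided power FI-objects}

\begin{definition}
Let $\Seq_n\V=\prod_{m\le n}\Fun(B\Sy_m,\V)$. An object of $\Seq_n\V$ is \emph{induced} if each of its components is. A natural transformation $\Phi\to\Psi$ of exact functors from $\Seq_n\V$ to a stable presentable $\infty$-category is an \emph{assembly map} if it is invertible on induced objects and $\Phi$ preserves colimits.
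\end{definition}

The next lemma is a form of the characterization of the norm due to Klein \cite{Klein}; see also \cite[Proposition~2.3]{Kuhn}.

\begin{lemma}\label{assembly}
If $\Phi\to\Psi$ is an assembly map and $\Phi'$ preserves colimits, then $\map(\Phi',\Phi)\to\map(\Phi',\Psi)$ is invertible. In particular, any two assembly maps with target $\Psi$ are isomorphic over $\Psi$.
\begin{proof}
Let $\bT$ be the endofunctor of $\Seq_n\V$ which forgets the group actions and then induces. Induction and coinduction agree, so $\bT$ is adjoint to itself. The cofiber $\Theta$ of $\Phi\to\Psi$ satisfies $\Theta\bT=0$. The bar resolution exhibits $\Phi'$ as the geometric realization of $\Phi'\bT^{\bullet+1}$, and
\[
	\map(\Phi'\bT^{j+1},\Theta)\cong\map(\Phi'\bT^j,\Theta\bT)=0.
\]
Hence $\map(\Phi',\Theta)=0$.
\end{proof}
\end{lemma}

The forgetful functor $u:\Supp_n\V\to\Seq_n\V$ is conservative, preserves limits, and has the right adjoint
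\[
	\bI A=\bigoplus_{m\le n}\bigl(\FI(-,m)\pitchfork A_m\bigr)^{h\Sy_m}.
\]
So $\Supp_n\V$ is the $\infty$-category of coalgebras over the comonad $\bK^h=u\bI$. Replacing fixed points by orbits gives a functor $\bK$ and a norm map $\Nm:\bK\to\bK^h$. Since $\FI(j,j+k)\cong\Sy_{j+k}/\Sy_k$, its components are
\[
	(\bK A)_j=\bigoplus_{k\le n-j}(A_{j+k})_{h\Sy_k}\longrightarrow\bigoplus_{k\le n-j}(A_{j+k})^{h\Sy_k}=(\bK^hA)_j.
\]

\begin{proposition}\label{comonad}
Up to contractible choice, there is a unique way to make $\bK$ a comonad and $\Nm$ a map of comonads.
\begin{proof}
Let $\mathcal E$ be the monoidal $\infty$-category of exact endofunctors of $\Seq_n\V$, and give $\Fun(\Delta^1,\mathcal E)$ the pointwise monoidal structure. Let $\mathcal A$ be its full subcategory of assembly maps $\Phi\to\Psi$ for which $\Phi$ preserves induced objects. It contains the unit. It is closed under the monoidal product, because for induced $A$ both maps in $\Phi\Phi'A\to\Psi\Phi'A\to\Psi\Psi'A$ are invertible. The target functor $\mathcal A\to\mathcal E$ is monoidal, and it is fully faithful by Lemma~\ref{assembly}. A coalgebra structure on the target of an object of $\mathcal A$ therefore lifts uniquely to that object.

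It remains to see that $\Nm\in\mathcal A$. The functor $\bK$ preserves colimits. If $A_m=(\Sy_m)_+\otimes Y$, then $\FI(j,m)\pitchfork A_m$ is an induced $\Sy_m$-object, so its norm is invertible. Its orbits are $\FI(j,m)\pitchfork Y$, which is an induced $\Sy_j$-object because $\Sy_j$ acts freely on $\FI(j,m)$.
\end{proof}
\end{proposition}

\begin{definition}
Let $\Div_n\V$ be the $\infty$-category of $\bK$-coalgebras in $\Seq_n\V$. The norm induces a forgetful functor $\Div_n\V\to\Supp_n\V$. By uniqueness, the comonad on $\Seq_n\V$ restricts to the one on $\Seq_{n-1}\V$, so $\Div_{n-1}\V$ is the full subcategory of $\Div_n\V$ on which $A_n=0$. We will see that its inclusion has a left adjoint, which deletes $A_n$. The $\infty$-category of \emph{divided power $\FI$-objects} is the limit $\Div\V=\lim_n\Div_n\V$ along these left adjoints, just as $\FI\V=\lim_n\Supp_n\V$.
\end{definition}

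\subsection{Recovering every formal Taylor tower}

Write $c=u\bC:\Exc_n\V\to\Seq_n\V$.

\begin{lemma}\label{adjoint}
The functor $c$ has the right adjoint $\bM A=\bigoplus_{m\le n}\bM_mA_m$. The map $\bC\bM\to\bI$ adjoint to the counit is isomorphic over $\bI$ to the norm.
\begin{proof}
It suffices to treat an $\Sy_m$-object $A$ with $m\le n$. The $\FI$-object $\bM_mA$ is $m$-polynomial. It vanishes on $\FI_{\le m-1}$, so it receives no nonzero maps from $\Exc_{m-1}\V$. By (F1) and (F2),
\[
	\map(E,\bM_mA)\cong\map(\bP_mE,\bM_mA)\cong\map(\bM_m\bH_m\bP_mE,\bM_mA)\cong\map_{\Sy_m}(\bC_mE,A).
\]
This gives the adjunction. Taking $E=\bM_mA$ shows that the counit $\bC_m\bM_mA\to A$ is invertible.

By (F3), $\bC\bM_mA\cong(\FI(-,m)\pitchfork A)_{h\Sy_m}$. A natural map from this to $\bI A$ amounts to a natural map $\bC_m\bM_mA\to A$. The map corresponding to the norm is invertible, since $\FI(m,m)\pitchfork A$ is induced. It therefore differs from the counit by a natural automorphism of $A$, which we may absorb into the source.
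\end{proof}
\end{lemma}

\thmmain
\begin{proof}
Fix $n$. The functor $\bC$ lifts $c$ to $\bK^h$-coalgebras. By the dual of \cite[Lemma~4.7.3.1]{HA}, this lift is induced by a map of comonads $c\bM\to\bK^h$, whose underlying transformation is $u$ applied to the map of Lemma~\ref{adjoint}. By that lemma and Proposition~\ref{comonad}, this map of comonads is $\Nm:\bK\to\bK^h$. We obtain a factorization of $\bC$ as
\[
	\Exc_n\V\to\Div_n\V\to\Supp_n\V,
\]
whose first functor is an equivalence if $c$ is comonadic.

If $cE=0$, then every layer $\bD_mE\cong\bG_m\bC_mE$ vanishes, and so does $E=\bP_nE$. Since $c$ is exact, it is conservative. Now let $E^\bullet$ be a $c$-split cosimplicial object. Then $\bD_mE^\bullet\cong\bG_m\bC_mE^\bullet$ is the image of a split cosimplicial object under a functor. It is therefore split, and $c$ preserves its limit. Induction on $m$, using the fiber sequences
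\[
	\bD_mE^\bullet\to\bP_mE^\bullet\to\bP_{m-1}E^\bullet,
\]
shows that $c$ preserves the limit of each $\bP_mE^\bullet$, and in particular that of $\bP_nE^\bullet=E^\bullet$. Hence $c$ is comonadic.

The adjunction $c\dashv\bM$ for $n$ restricts to the one for $n-1$, so our equivalences carry $\Exc_{n-1}\V\subseteq\Exc_n\V$ to $\Div_{n-1}\V\subseteq\Div_n\V$. The latter inclusion thus has a left adjoint, corresponding to $\bP_{n-1}$. By (F3) it lies over $\bU_{n-1}$. Passing to the limit over $n$ completes the proof.
\end{proof}

Following \cite{Arro}, call an $\Sy_m$-object $A$ \emph{tame} if $\Nm:\bK A\to\bK^hA$ is invertible. Applied to each stage of a tower, the next corollary gives Arro's theorem. Only the target needs to be tame.

\begin{corollary}\label{tame}
Let $E',E\in\Exc_n\V$, with $E$ in the thick subcategory generated by the $\bM_mA$ for $m\le n$ and $A$ tame. Then $\map(E',E)\to\map(\bC E',\bC E)$ is invertible.
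\begin{proof}
We may assume that $E=\bM_mA$. Then $\bC E\cong\bI A$ by Lemma~\ref{adjoint}, and both sides are $\map_{\Sy_m}(\bC_mE',A)$.
\end{proof}
\end{corollary}

\section{Realizing coefficients}\label{secreal}

\subsection{A Tate construction}

\begin{notation}
For an $\Sy_n$-object $A$, let $\iota_nA$ be the $\FI$-object with value $A$ on $n$-element sets and $0$ elsewhere, so that $\bC\bG_nA\cong\iota_nA$. Put $\Theta_nA=(G_n\otimes A)^{t\Sy_n}$. Let $\bZ$ be the right adjoint of $\bC:\Exc_n\V\to\Supp_n\V$.
\end{notation}

\begin{lemma}\label{unit}
The cofiber of the unit $\bG_nA\to\bZ\bC\bG_nA$ is $\Theta_nA$.
\begin{proof}
For $Y\in\V$, the object $G_n\otimes Y$ is a finite limit of objects $F_m\otimes Y\cong\bM_m((\Sy_m)_+\otimes Y)$. Its unit is invertible by Corollary~\ref{tame}. The $\FI$-object $\bC(G_n\otimes A)$ is concentrated on $n$-element sets, with value $\FI(n,n)\pitchfork A$, so its fixed points for the diagonal action are $\iota_nA$. Since $\bZ$ preserves limits,
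\[
	\bZ\bC\bG_nA\cong\bZ\iota_nA\cong\bigl(\bZ\bC(G_n\otimes A)\bigr)^{h\Sy_n}\cong(G_n\otimes A)^{h\Sy_n}.
\]
The unit is thus a natural map $(G_n\otimes A)_{h\Sy_n}\to(G_n\otimes A)^{h\Sy_n}$. It is invertible for $A=(\Sy_n)_+\otimes Y$, because then $\bG_nA=G_n\otimes Y$. So it is an assembly map, and by Lemma~\ref{assembly} it is isomorphic to the norm.
\end{proof}
\end{lemma}

\begin{lemma}\label{layers}
Let $n=m+k$, and let $A$ be an $\Sy_n$-object and $B$ an $\Sy_m$-object. Then
\[
	\bH_m\bG_nA\cong(\Sph^{-\rho_k}\otimes A)_{h\Sy_k}\quad\text{and}\quad
	\map(\bG_mB,\Theta_nA)\cong\map_{\Sy_m}\bigl(B,(\Sph^{-\rho_k}\otimes A)^{t\Sy_k}\bigr).
\]
\begin{proof}
The spectrum $\bH_mF_U$ is the suspension spectrum of the pointed set obtained from $\FI(U,m)_+$ by collapsing the non-surjective maps. Indeed, for $|U|<m$ both vanish, as $F_U$ is $|U|$-polynomial, while for $|U|\ge m$ the functor $F_U$ vanishes on the proper subsets of $m$.

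The cube $U\mapsto\bH_mF_U$, for $U\subseteq n$, is therefore a sum over the injections $f:m\to n$. The summand of $f$ is $\Sph$ at the vertex $f(m)$ and zero elsewhere. Its total fiber is $\Sph$ looped once for each element of $n\setminus f(m)$. The group $\Sy_m\times\Sy_n$ permutes the summands transitively. The stabilizer of the standard inclusion is $\Sy_m\times\Sy_k$, and $\Sy_k$ permutes the loop coordinates. Hence
\[
	\bH_mG_n\cong\mathrm{Ind}_{\Sy_m\times\Sy_k}^{\Sy_m\times\Sy_n}\Sph^{-\rho_k}.
\]
Since $\bH_m$ preserves limits and colimits, Shapiro's lemma gives the first formula, as well as $\bH_m\Theta_nA\cong(\Sph^{-\rho_k}\otimes A)^{t\Sy_k}$. Finally, for any $E$ the Yoneda lemma gives
\[
	\map(G_m\otimes B,E)\cong\tocofib_{U\subseteq m}\map(B,E(U))\cong\map(B,\bH_mE).
\]
Taking $\Sy_m$-fixed points, with $E=\Theta_nA$, gives the second formula.
\end{proof}
\end{lemma}

\subsection{Obstructions}

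\thmfibers
\begin{proof}
Let $\cM_n(X)$ be the fiber of $\core\Exc_n\V\to\core\Supp_n\V$ over $\bU_nX$. Cores and fibers commute with limits, so $\cM(X)\simeq\lim_n\cM_n(X)$. For $n=0$ the functor $\bC$ is the identity of $\V$, so $\cM_0(X)$ is contractible.

There are no nonzero maps from an $n$-homogeneous object to an $(n-1)$-polynomial one. Each $E'\in\Exc_n\V$ therefore lies in an essentially unique fiber sequence $\bG_nA\to E'\to E$ with $E\in\Exc_{n-1}\V$. So $\core\Exc_n\V$ is the space of triples $(E,A,\kappa:E\to\Sigma\bG_nA)$. In the same way, $\map(\iota_nA,Y)\cong\map_{\Sy_n}(A,Y(n))=0$ for $Y\in\Supp_{n-1}\V$, and $\core\Supp_n\V$ is the space of triples $(Y,A,Y\to\Sigma\iota_nA)$. The functor $\bC$ sends $(E,A,\kappa)$ to $(\bC E,A,\bC\kappa)$.

Put $A=X(n)$. It follows that the fiber of $\cM_n(X)\to\cM_{n-1}(X)$ over $E$ is the fiber of
\[
	\Omega^\infty\map(E,\Sigma\bG_nA)\to\Omega^\infty\map(\bC E,\Sigma\iota_nA)\simeq\Omega^\infty\map(E,\Sigma\bZ\bC\bG_nA)
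\]
over the point $\kappa_X$ which classifies $\bU_nX$. Set $O_n(E)=\map(E,\Theta_nA)$. By Lemma~\ref{unit}, this fiber is the space of nullhomotopies of the image of $\kappa_X$ in $\Omega^\infty\Sigma O_n(E)$. Letting $o(E)$ be the class of that image gives the asserted description.

The Taylor tower of $E$ has layers $\bG_mX(m)$ for $m\le n-1$. By Lemma~\ref{layers}, it induces a filtration of $O_n(E)$ with quotients $O_{m,n}(X)$. The quotient for $m=n-1$ vanishes because $\Sy_1$ is trivial.
\end{proof}

In particular, $X$ is realized by a tower if every $\pi_{-1}O_{m,n}(X)$ vanishes, and $\cM(X)$ is contractible if every $O_{m,n}(X)$ vanishes. These conditions involve only the symmetric sequence underlying $X$.

\begin{corollary}\label{converse}
The following are equivalent.
\begin{enumerate}
\item $\bC:\Tow\V\to\FI\V$ is an equivalence.
\item $\bC$ induces an equivalence on cores.
\item $A^{t\Sy_k}=0$ for every $k$ and every $\Sy_k$-object $A$ of $\V$.
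\end{enumerate}
\begin{proof}
Under (3), $\Nm$ is invertible, so Theorem~\ref{main} gives (1), and (1) implies (2). Assume (2). Given $k\ge2$, an $\Sy_k$-object $A$, and $B\in\V$, put
\[
	X=\iota_0B\oplus\iota_k(\Sph^{\rho_k}\otimes A).
\]
This is realized by $\bG_0B\oplus\bG_k(\Sph^{\rho_k}\otimes A)$, and $O_{m,n}(X)=0$ unless $(m,n)=(0,k)$. Thus $\cM(X)\simeq\Omega^\infty\map(B,A^{t\Sy_k})$. Since this is contractible for every $B$, we have (3).
\end{proof}
\end{corollary}

\begin{example}
For $\V=\Sp$ and $X=\iota_0\Sph\oplus\iota_2\Sph^{\rho_2}$, Lin's theorem $\Sph^{t\Sy_2}\cong\Sph^\wedge_2$ \cite{Lin} gives $\cM(X)\simeq\Omega^\infty\Sph^\wedge_2$.
\end{example}

\section{Tails}\label{sectails}

\subsection{Tail invariants}

\begin{recollection}
The following construction is due to Patzt and Wiltshire-Gordon \cite{PW}. Let $\Xi_\ell(S)$ consist of a basepoint together with all pairs of an injection $f:\ell\to S$ and a linear order on $S\setminus f(\ell)$. An injection $S'\to S$ acts by restriction if its image contains $f(\ell)$, and otherwise sends the pair to the basepoint. Write $\Z\Xi_\ell$ for the reduced linearization, an $\FI^{\mathrm{op}}$-module. They prove:
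\begin{enumerate}
\item[(T1)] The functor $\Z\Xi_\ell\otimes_{\FI}-$ is exact on $\FI$-modules \cite[Proposition~3.24]{PW}.
\item[(T2)] If $N$ is presented in degrees at most $d$ and $n\ge2d-1$, then $N(n)$ is the sum over $\ell\le d$ of $\binom n\ell-\binom n{\ell-1}$ copies of $\Z\Xi_\ell\otimes_{\FI}N$ \cite[Theorem~A]{PW}.
\end{enumerate}
Let $J_d^\Z$ be the endomorphism ring of the restriction of $\bigoplus_\ell\Z\Xi_\ell$ to $\FI_{\le d}^{\mathrm{op}}$. By \cite[Theorems~B and~C]{PW}, its modules are the $\FI$-tails of polynomial degree at most $d$. Here \emph{tails} are $\FI$-modules presented in finite degree, modulo finitely supported ones.
\end{recollection}

\begin{definition}
Let $\Xi=\bigoplus_\ell\Sigma^\infty\Xi_\ell:\FI^{\mathrm{op}}\to\Sp$. Each of its values is a finite sum of copies of $\Sph$. For $E\in\FI\V$, let $\Lambda E=\Xi\otimes_{\FI}E\in\V$ be the coend.
\end{definition}

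\begin{lemma}\label{texact}
The functor $\Lambda:\FI\Sp\to\Sp$ is $t$-exact, and $\pi_i\Lambda E\cong\bigoplus_\ell\Z\Xi_\ell\otimes_{\FI}\pi_iE$.
\begin{proof}
It preserves connective objects because $\Xi$ is connective. On an $\FI$-module it is the derived tensor product, which lies in degree $0$ by (T1). A coconnective $E$ is the filtered colimit of the $\tau_{\ge-j}E$, each a finite extension of $\FI$-modules placed in nonpositive degrees. So $\Lambda E$ is coconnective.
\end{proof}
\end{lemma}

\subsection{A tower of ring spectra}

\begin{recollection}\label{words}
The augmented complex of injective words on an alphabet with $r$ letters is spanned by the words without repetition, including the empty one. Its differential is the alternating sum of the deletions of a letter. By Farmer's theorem \cite{Farmer}, its homology with any coefficients is concentrated in word length $r$.
\end{recollection}

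\thmrings
\begin{proof}
Let $\mathcal P_d=\Fun(\FI_{\le d}^{\mathrm{op}},\Sp)$, let $\Xi^d\in\mathcal P_d$ be the restriction of $\Xi$, and define $J_d=\map(\Xi^d,\Xi^d)$. Restriction gives ring maps $J_{d+1}\to J_d$.

We first show that $\Xi^d$ is a compact generator. Let $s_m\in\mathcal P_d$ be concentrated on $m$-element sets, with value $\Sigma^\infty_+\Sy_m$. Filter objects of $\mathcal P_d$ by cardinality. The quotients of the representable $\Sigma^\infty_+\FI(-,m)$ are one copy of $s_m$ and finite sums of copies of $s_j$ for $j<m$. The quotients of $\Sigma^\infty\Xi_\ell$ are $s_\ell,s_{\ell+1},\dots,s_d$, since $\Sy_j$ acts simply transitively on the non-basepoints of $\Xi_\ell(j)$ for $j\ge\ell$. By upward induction in the first case and downward induction in the second, each family generates the same thick subcategory as $s_0,\dots,s_d$. This proves the claim.

By the Schwede--Shipley theorem \cite[Theorem~7.1.2.1]{HA}, $\mathcal P_d$ is the $\infty$-category of right $J_d$-modules. Colimit-preserving functors from it to $\V$ are left $J_d$-modules in $\V$ \cite[Theorem~4.8.4.1]{HA}. Together with (F1), this gives
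\[
	\Exc_d\V\simeq\Fun(\FI_{\le d},\V)\simeq\Fun^L(\mathcal P_d,\V)\simeq\LMod_{J_d}(\V),\qquad E\mapsto\Lambda E.
\]
The inclusion $\Exc_d\V\subseteq\Exc_{d+1}\V$ is left Kan extension. It corresponds to precomposition with the restriction $\mathcal P_{d+1}\to\mathcal P_d$, and so to restriction of scalars along $J_{d+1}\to J_d$. Its left adjoint $\bP_d$ is then extension of scalars, which gives the description of $\Tow\V$.

It remains to compute $J_d$. Since $\Xi^d$ is compact and has finite values, $J_d$ is a finite spectrum, and $Hk\otimes J_d\cong\map(\Xi^d,Hk\otimes\Xi^d)$ for every ring $k$. Let $k$ be a field, and let $Y$ be the $\FI$-module $k$-dual to $\bigoplus_\ell k\Xi_\ell$. Then $Hk\otimes J_d$ is $k$-dual to
\[
	\Xi^d\otimes_{\FI_{\le d}}Y\cong\Lambda\bQ_dY.
\]

Now $\bH_mY$ is dual to the total fiber of the contravariant cube $S\mapsto\bigoplus_\ell k\Xi_\ell(S)$, for $S\subseteq m$. This cube splits as a sum over $\ell$ and $f:\ell\to m$. The summand of $f$ vanishes unless $f(\ell)\subseteq S$, in which case it is spanned by the linear orders on $S\setminus f(\ell)$. After we multiply each order by its sign, the total fiber of this summand becomes the augmented complex of injective words on $m\setminus f(\ell)$, with the longest words in degree $0$. By Recollection~\ref{words}, $\bH_mY$ lies in degree $0$.

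The values of $\bM_m\bH_mY$ are sums of copies of $\bH_mY$, so $\bQ_dY$ lies in degree $0$ by (F1). By Lemma~\ref{texact}, so does $\Lambda\bQ_dY$. Thus $H_*(J_d;k)$ is concentrated in degree $0$ for every field $k$. The finitely generated group $H_*(J_d;\Z)$ is therefore free and concentrated in degree $0$. By the Hurewicz theorem, $J_d$ is a finite sum of copies of $\Sph$, and
\[
	\pi_0J_d\cong H_0(J_d;\Z)\cong\pi_0\map(\Xi^d,H\Z\otimes\Xi^d)\cong J_d^\Z.\qedhere
\]
\end{proof}

\begin{corollary}
The $\infty$-category of $d$-polynomial $\FI$-objects in chain complexes over $\Z$ is the unbounded derived $\infty$-category of $\FI$-tails of polynomial degree at most $d$.
\begin{proof}
Both are the $\infty$-category of modules over the discrete ring $H\Z\otimes J_d\cong J_d^\Z$.
\end{proof}
\end{corollary}

\section{Convergence}\label{secconv}

\subsection{Three examples}

Our first two examples are in the spirit of the failures of completeness found by Neeman \cite{Neeman} for derived categories and by Heuts \cite{Heuts} for Koszul duality. The first uses the description of $G_n$ by partial bijections from \cite[\S4.1]{Arro}.

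\begin{lemma}\label{bump}
For each $r\ge1$ there is a map of $\FI$-spectra $F_0\to B_r$, invertible on sets with fewer than $r$ elements, such that for every $Y\in\V$ the object $B_r\otimes Y$ is polynomial and $\bP_{r-1}(B_r\otimes Y)=0$.
\begin{proof}
For finite sets $U$ and $S$, let $\Ch(U,S)$ be the chessboard complex, whose simplices are the nonempty partial bijections between $U$ and $S$. Its poset of simplices is the category of elements of $T\mapsto\FI(T,S)$, for $\emptyset\ne T\subseteq U$. Hence the $\FI$-spectrum
\[
	L(U)=\cofib\bigl(\Sigma^\infty_+\Ch(U,-)\to F_0\bigr)
\]
is $\tocofib_{T\subseteq U}F_T\cong\Sigma^{|U|}G_U$. It is covariant in $U$, and $L(\emptyset)=F_0$. Put
\[
	B_r=\lim_{\emptyset\ne I\subseteq r}L(I\times r).
\]
Then $B_r\otimes Y$ is a finite limit of homogeneous objects of degrees between $r$ and $r^2$. So it is polynomial and is killed by $\bP_{r-1}$.

If $|S|<r$, every partial bijection between $r\times r$ and $S$ misses some row $\{i\}\times r$. So $\Ch(r\times r,S)$ is the union of the subcomplexes $\Ch((r\setminus\{i\})\times r,S)$, whose intersections are the $\Ch(I\times r,S)$. The cube $I\mapsto L(I\times r)(S)$ is therefore coCartesian, hence Cartesian. This says that $F_0(S)\to B_r(S)$ is invertible.
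\end{proof}
\end{lemma}

\begin{lemma}\label{ghost}
There is an $\FI$-spectrum $E$ such that, for every nonzero $Y\in\V$, the object $E\otimes Y$ has trivial Taylor tower but is not torsion.
\begin{proof}
Let $\Gamma=\mathbb N\times\{0,1\}$, and call the subsets $\{i\}\times\{0,1\}$ \emph{pairs}. Let $\mathcal Q$ be the poset of finite subsets of $\Gamma$, and let $\pi:\mathcal Q\to\FI$ be the evident functor. The comma category $n\downarrow\pi$ has one component for each injection $f:n\to\Gamma$, with initial object $f(n)$. So right Kan extension along $\pi$ is given by
\[
	(\pi_*N)(n)=\prod_{f:n\hookrightarrow\Gamma}N(f(n)).
\]

Let $\sigma$ be the square of pointed spaces, indexed by the subsets of $\{0,1\}$, which includes $S^0$ into the two halves of $S^1$ and these into $S^1$. For $S\in\mathcal Q$, put
\[
	N(S)=\Sigma^\infty\bigwedge_{i\in\mathbb N}\sigma\bigl(\{e:(i,e)\in S\}\bigr),
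\]
in which almost all factors are $S^0$. Then $N(S)$ is $\Sph^{|S|/2}$ if $S$ is a union of pairs and is zero otherwise. If $p$ is a pair disjoint from $S$, the square $T\mapsto N(S\sqcup T)$, for $T\subseteq p$, is coCartesian. Put $E=\pi_*N$.

The spectrum $E(n)$ is $n/2$-connective. Replacing the values of $E$ on sets with fewer than $2j$ elements by zero changes it by a finitely supported object. By (F4), this does not affect the coefficients, and they are $j$-connective. Since $j$ is arbitrary, $\bC E=0$. By (F4) again, $\bC_n(E\otimes Y)\cong\bC_nE\otimes Y=0$, so the Taylor tower of $E\otimes Y$ is trivial.

Next we show that $\pi_*(N\otimes Y)$ is right orthogonal to the finitely supported objects, and hence to all torsion objects. By adjunction, it suffices to show that $\map(W,N\otimes Y)=0$ whenever $W:\mathcal Q\to\V$ vanishes on all sufficiently large sets. Filtering by cardinality and splitting the quotients into direct sums, we may assume that $W$ is concentrated at a single $S$.

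The mapping spectrum is the limit of the mapping spectra of the restrictions to the cubes of subsets of $\Gamma_j=\{0,\dots,j\}\times\{0,1\}$. When $S\subseteq\Gamma_j$, the $j$th of these is
\[
	\map\Bigl(W(S),\tofib_{S\subseteq T\subseteq\Gamma_j}N(T)\otimes Y\Bigr).
\]
For large $j$, the set $\Gamma_j$ contains a pair disjoint from $S$. Taking fibers first in the two directions of that pair shows that the total fiber is zero, as required.

Finally, the canonical map $E\otimes Y\to\pi_*(N\otimes Y)$ is the identity of $Y$ at the empty set. It is thus nonzero, and $E\otimes Y$ is not torsion.
\end{proof}
\end{lemma}

\thmcounter
\begin{proof}
Fix a nonzero $Y\in\V$.

(1) Put $B=\bigoplus_rB_r\otimes Y$ and $B'=\prod_rB_r\otimes Y$. For each $m$, only finitely many $\bP_m(B_r\otimes Y)$ are nonzero. Since $\bP_m$ preserves sums,
\[
	\lim_m\bP_mB\cong\lim_m\prod_r\bP_m(B_r\otimes Y)\cong B',
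\]
and the unit $B\to\lim_m\bP_mB$ is the canonical map $B\to B'$. Let $W$ be its cofiber.

At any given set, all but finitely many of the maps $F_0\to B_r$ are invertible. Finitely many factors do not affect the cofiber of the map from a sum to a product. So $W$ is the constant $\FI$-object with value $\cofib(\bigoplus_rY\to\prod_rY)$. This is nonzero: otherwise the diagonal and the fold would compose to an endomorphism $e$ of $Y$ with $e=\mathrm{id}+e$, forcing $Y=0$.

The exact functor $E\mapsto\cofib(E\to\lim_m\bP_mE)$ vanishes on $W$, which is $0$-polynomial. It therefore takes the same value on $B'$ as on $B$, namely $W\neq0$. So $B'$ is not the limit of its Taylor tower. The objects $F_n\otimes Y'$, for $Y'\in\V$, are analytic and generate $\FI\V$. If the Taylor tower functor were fully faithful on maps from them to $B'$, the unit at $B'$ would be invertible.

(2) Let $E$ be as in Lemma~\ref{ghost}, and let $E'$ be the cofiber of the map to $E\otimes Y$ from its torsion coreflection. Then $E'$ is nonzero and right orthogonal to the torsion objects, and its Taylor tower is trivial. So $\map(E',-)$ vanishes on polynomial objects, hence on analytic ones. It does not vanish on $E'$.
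\end{proof}

\begin{remark}
The step which fails in \cite[\S2.2]{Arro} is the lemma identifying the reflection onto analytic objects with $\lim_n\bP_n$. Part (1) also rules out the equivalence $\bC$ between analytic and torsion $\FI$-objects which is deduced from that lemma in \cite[\S3.4]{Arro} for rational or $K(m)$-local targets. The theorem on tame towers is unaffected.
\end{remark}

The third example shows that trivial Taylor towers also occur in geometry.

\begin{proposition}\label{conf}
Let $M$ be a nonempty smooth manifold of positive dimension, and let $E(S)=C^*(\Conf_SM;\Z)$ be the cochains on the space of injections $S\to M$. Then the Taylor coefficients of $E$ are rational. For each prime $p$, the mod $p$ cochains $E/p$ have trivial Taylor tower, although $\Lambda(E/p)\neq0$.
\begin{proof}
Put $R_U=\colim_{T\in\FI}E(U\sqcup T)$. By (F4), for the first assertion it suffices to show that each $R_U$ is rational. The cup products $E(S)\otimes E(U\sqcup T)\to E(U\sqcup S\sqcup T)$ are natural in $S$ and $T$, so they induce a pairing $R_\emptyset\otimes R_U\to R_U$. The image $e\in\pi_0R_\emptyset$ of $1\in\pi_0E(\emptyset)$ acts as the identity.

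The class $e$ is also the image of $1\in\pi_0E(n)$, under a map which factors through $E(n)_{h\Sy_n}$. The space $\Conf_nM$ is a finite-dimensional free $\Sy_n$-complex, so $E(n)$ is a finite extension of induced objects. The norm is therefore an isomorphism
\[
	\pi_0\bigl(E(n)_{h\Sy_n}\bigr)\cong H^0(\Conf_nM;\Z)^{\Sy_n},
\]
and it sends the class of $1$ to $n!\cdot1$. So $e$ is divisible by $n!$, and $n!$ acts invertibly on $\pi_*R_U$ for every $n$.

It follows that $\bC(E/p)=0$. On the other hand, $\pi_0(E/p)$ contains the constant $\FI$-module $\mathbb F_p$, so $\pi_0\Lambda(E/p)$ contains $\mathbb F_p$ by Lemma~\ref{texact} and (T1).
\end{proof}
\end{proposition}

\subsection{Entire FI-objects}

In this subsection, $\V$ is the $\infty$-category of modules over a connective ring spectrum $R$. We use repeatedly that the limit of a tower of $c$-connective modules is $(c-1)$-connective.

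\begin{lemma}\label{estimate}
Suppose that $\bH_nE$ is $(n+c)$-connective for every $n$. Then $\bC_mE$ is $(m+c)$-connective for every $m$, and the values of $E$ and of each $\bP_mE$ are $c$-connective.
\begin{proof}
By (F1), $E$ is a colimit of iterated extensions of the $\bM_n\bH_nE$. The values of $\bM_n\bH_nE$ are sums of copies of $\bH_nE$. By (F3), its $m$th coefficient is $(\bH_nE)_{h\Sy_{n-m}}$ for $m\le n$ and is zero otherwise. This proves the claims about $E$ and $\bC_mE$. The values of $G_m$ are $(-m)$-connective, so those of each layer $\bG_m\bC_mE$ are $c$-connective, and hence so are those of $\bP_mE$.
\end{proof}
\end{lemma}

\thmentire
\begin{proof}
By Theorem~\ref{main}, it suffices to show that the adjunction between $\FI\V$ and $\Tow\V$ restricts to an equivalence between entire $\FI$-objects and towers with entire coefficients.

Let $E$ be entire and fix $c$. The object $E'=\cofib(\bQ_NE\to E)$ has $\bH_nE'=0$ for $n\le N$ and $\bH_nE'\cong\bH_nE$ for $n>N$. So it satisfies the hypothesis of Lemma~\ref{estimate} when $N$ is large. For $m>N$, the coefficient $\bC_mE\cong\bC_mE'$ is then $(m+c)$-connective. Since $\bQ_NE$ is polynomial, the unit $E\to\lim_m\bP_mE$ has the same cofiber as the unit at $E'$, and this has $(c-1)$-connective values. As $c$ is arbitrary, the coefficients of $E$ are entire and the unit is invertible.

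Conversely, let $(E_n)$ be a tower whose coefficients $A_n$ are entire, and put $E=\lim_nE_n$. Fix $c$ and $m$, and choose $N\ge m$ such that $A_n$ is $(n+c+1)$-connective for $n>N$. For such $n$ and every $j$, the object $\bH_j\bG_nA_n$ is $(j+c+1)$-connective. For $j\le n$ this follows from Lemma~\ref{layers}, and for $j>n$ the object is zero.

The fiber $E''$ of $E\to E_N$ is the limit of a tower of finite extensions of these $\bG_nA_n$. So $\bH_jE''$ is $(j+c)$-connective for every $j$. We have $\bH_jE\cong\bH_jE''$ for $j>N$. The fiber of the counit $\bP_mE\to E_m$ is $\bP_mE''$, which has $c$-connective values by Lemma~\ref{estimate}. As $c$ is arbitrary, $E$ is entire and the counit is invertible.
\end{proof}

\begin{remark}
The finitely supported object $E=\iota_0\Sigma^cR$ has $\bH_nE\cong\Sigma^{n+c}R$ and trivial Taylor tower. So no uniform lower bound on the connectivity of the $\Sigma^{-n}\bH_nE$ can replace the hypothesis.
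\end{remark}

\subsection{Bounded above FI-spectra}

The functor $\Lambda:\FI\Sp\to\Sp$ has the right adjoint $Y\mapsto D\Xi\otimes Y$. The associated comonad preserves colimits, so it is given by tensoring with a coalgebra spectrum
\[
	J^\vee=\Lambda D\Xi\cong\colim_d\Lambda\bQ_dD\Xi\cong\colim_dDJ_d.
\]
The last isomorphism holds because $\Xi^d$ is compact. Call an $\FI$-spectrum $E$ \emph{bounded above} if the $\FI$-module $\pi_iE$ vanishes for all large $i$.

\begin{theorem}\label{germs}
The functor $\Lambda$ is an equivalence from bounded above $\FI$-spectra right orthogonal to the torsion objects to bounded above $J^\vee$-comodules. In particular, every bounded above analytic $\FI$-spectrum $E$ is recovered from the comodule $\Lambda E$.
\begin{proof}
A finitely supported $\FI$-module is presented in finite degree, so by (T2) it is killed by every $\Z\Xi_\ell\otimes_\FI-$. By Lemma~\ref{texact}, $\Lambda$ kills finitely supported $\FI$-spectra, and hence all torsion ones. Its right adjoint, which is $t$-exact, therefore takes values in their right orthogonal complement. Let $\mathcal G$ be the $\infty$-category of coconnective objects of this complement. It is closed under limits in $\FI\Sp$. After shifting, it suffices to show that $\Lambda:\mathcal G\to\Sp_{\le0}$ is comonadic.

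Suppose that $E\in\mathcal G$ and $\Lambda E=0$. Let $N$ be a finitely generated submodule of some $\pi_iE$. By Lemma~\ref{texact} and (T1), every $\Z\Xi_\ell\otimes_\FI N$ vanishes. Finitely generated $\FI$-modules over $\Z$ are Noetherian \cite{CEFN}, so $N$ is finitely presented, and by (T2) it is finitely supported. Thus each $\pi_iE$ is torsion, and so is $E\cong\colim_j\tau_{\ge-j}E$. Being orthogonal to itself, $E$ is zero. Applying this to fibers shows that $\Lambda$ is conservative on $\mathcal G$.

For a cosimplicial coconnective spectrum or $\FI$-spectrum, the fiber of $\Tot\to\Tot_j$ has homotopy only in degrees below $-j$. The functor $\Lambda$ is $t$-exact and commutes with the finite limits $\Tot_j$. So it preserves all totalizations in $\mathcal G$, and the Barr--Beck--Lurie theorem applies.
\end{proof}
\end{theorem}

\section{Further questions}

Theorem~\ref{main} describes all formal Taylor towers, but Theorems~\ref{entire} and~\ref{germs} reach only some of the analytic $\FI$-objects. We do not have a classification of all of them. Nor do we know which divided power $\FI$-objects arise as the coefficients of an $\FI$-object.

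By Theorem~\ref{counter}, the $\FI$-objects with trivial Taylor tower form a strictly larger class than the torsion ones. By Proposition~\ref{conf}, their homotopy $\FI$-modules need not be torsion either. An explicit set of generators for this class would give a replacement for Arro's conjecture.

Finally, Theorems~\ref{main} and~\ref{rings} together identify $\Div_d\V$ with $\LMod_{J_d}(\V)$. Patzt and Wiltshire-Gordon describe $\pi_0J_d$ by means of Lie brackets and shuffles, and we would like to know whether $J_d$ itself has a presentation of this kind.

\end{document}
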